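# Leading coefficients for crossing paths in ordered and convex geometric hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Füredi, Jiang, Kostochka, Mubayi and Verstraëte proved that the extremal function of the $r$-uniform crossing path with $k$ edges is $\Theta(n^{r-1}\log n)$ for $k\ge r+2$ in the ordered setting, and for $k\ge 2r$ in the convex geometric setting. For every $r$, we find the exact leading coefficient for the first $r$ values of $k$ in each range. For all other $k$ in these ranges we find it within a factor $1/\ln 2<1.443$. For shorter convex geometric paths we determine the coefficient up to an absolute constant factor. For $k=2$ it is $(1+o(1))/\ln r$, which answers a question of the same authors.

## 1. Introduction

Let $r\ge2$. The *crossing path* $P_k^r$ has vertices $v_1,\dots,v_{k+r-1}$, edges $\{v_t,\dots,v_{t+r-1}\}$ for $1\le t\le k$, and vertex order
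$$v_1<v_{r+1}<v_{2r+1}<\cdots<v_2<v_{r+2}<\cdots<v_r<v_{2r}<\cdots .$$
Let $\mathrm{ex}_\to(n,P_k^r)$ be the largest size of an $r$-graph on $[n]$ with no copy of $P_k^r$ in this linear order. Define $\mathrm{ex}_\circlearrowright(n,P_k^r)$ in the same way for the cyclic (convex geometric) order.

### Previous results

Füredi, Jiang, Kostochka, Mubayi and Verstraëte [1] determined $\mathrm{ex}_\to(n,P_k^r)$ for $k\le r+1$ and proved
$$\mathrm{ex}_\to(n,P_k^r)=\Theta(n^{r-1}\log n)\quad(k\ge r+2),\qquad \mathrm{ex}_\circlearrowright(n,P_k^r)=\Theta(n^{r-1}\log n)\quad(k\ge2r).$$
Their upper bounds use [2] and have unspecified constants. Their construction has $(1+o(1))\binom n{r-1}\log_2n$ edges, independently of $k$. For graphs, Kucheriya, Lo, Petr, Sgueglia and Yan [3] recently proved $\mathrm{ex}_\to(n,P_k^2)\le(k+1)n\left(\log_2\frac n{k+1}+2\right)$ for odd $k$ and even $n>k$.

For $2\le k<2r$, let $c^-(k,r)$ and $c^+(k,r)$ be the lower and upper limits of $\mathrm{ex}_\circlearrowright(n,P_k^r)/\binom n{r-1}$ as $n\to\infty$. It is shown in [1] that these are finite, that
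$$\frac{k-1}{3\ln 2r}\le c^-(k,r)\le c^+(k,r)\le\frac{(k-1)(r-1)}r\qquad(2\le k\le r),$$
and that $c^+(2,r)\le\frac12$, $c^-(r,r)\ge r-2$ and $c^\pm(r+1,r)=r$. The authors ask whether $c^+(2,r)\to0$ as $r\to\infty$. Later work of Füredi, Mubayi, O'Neill and Verstraëte and of Damásdi and N. Frankl gave $c^\pm(2,3)=4/9$; see [4]. These are the best earlier bounds I know of.

### New results

Put $\lambda(0)=0$ and $\lambda(m)=1/\log_2(1+1/m)$ for $m\ge1$.

**Theorem 1.** *Fix $r\ge2$. In the ordered setting let $k\ge r+2$ and $m_i=\lfloor (k-1-i)/r\rfloor$. In the cyclic setting let $k\ge2r$ and $m_i=\lfloor k/r\rfloor-1$. In both settings,*
$$\Big(\sum_{i=1}^{r-1}\lambda(m_i)-o(1)\Big)\binom n{r-1}\log_2n\le \mathrm{ex}(n,P_k^r)\le\Big(\sum_{i=1}^{r-1}m_i\Big)\binom n{r-1}\log_2n+O(n^{r-1}).$$
*If every $m_i\le1$, the error in the lower bound is also $O(n^{r-1})$.*

Since $\lambda(m)\ge m\ln2$, the two coefficients differ by a factor of at most $1/\ln 2$. Since $\lambda(1)=1$, they agree when every $m_i\le 1$.

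**Corollary 2.** *For every $r\ge2$,*
$$\mathrm{ex}_\to(n,P_k^r)=\min\{k-r-1,\,r-1\}\binom n{r-1}\log_2n+O(n^{r-1})\qquad(r+2\le k\le2r+1),$$
$$\mathrm{ex}_\circlearrowright(n,P_k^r)=(r-1)\binom n{r-1}\log_2n+O(n^{r-1})\qquad(2r\le k\le3r-1).$$

The symbols $\lesssim,\gtrsim,\asymp$ hide only absolute constants.

**Theorem 3.** *For all $r\ge 2$ and $2\le k\le2r-1$,*
$$c^-(k,r)\asymp c^+(k,r)\asymp\frac{k^2}{k+\ln r}+\max\{k-r,0\}\ln r .$$
*Moreover, as $r\to\infty$:*

1. $c^\pm(2,r)=(1+o(1))/\ln r$;
2. $c^\pm(k,r)=(1+o(1))k$ *if $k\le r$ and $k/\ln r\to\infty$.*

Together with the exact ordered result of [1], this gives the leading coefficient up to an absolute factor for all $k$ and $r$, in both settings. We do not determine the exact coefficient of $n^{r-1}\log n$ outside the ranges of Corollary 2. Section 7 shows that the lower bound of Theorem 1 is not sharp for the ordered path $P_6^2$.

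The proofs build on the standard deletion of extreme edges, the dyadic decomposition of Pach and Tardos [5], and the power-of-two and congruence constructions of [1]. Section 5 uses a matching theorem of Kahn [6].

## 2. Notation

We view a copy of $P_k^r$ as a sequence $e_0,\dots,e_{k-1}$ of positions of $r$ *tokens*. At time $t=1,\dots,k-1$, token $t\pmod r$ moves forward. The closed intervals traversed by different tokens during the whole process must be pairwise disjoint. In the ordered setting the tokens are numbered from the left. In the cyclic setting they are numbered clockwise, starting from any token.

For $e=\{a_1<\dots<a_r\}$, put $g_0(e)=a_1$ and $g_j(e)=a_{j+1}-a_j$ for $j\in[r-1]$. We call $(a_j,a_{j+1}]$ *gap $j$* of $e$.

The letter $S$ always denotes an $(r-1)$-subset of $[n]$. For $c\in[r]$, the *line* $L(S,c)$ consists of the $r$-sets that become $S$ when their $c$-th smallest element is deleted. We call $c$ its *direction*.

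Let $g(S)$ be the least of the $r$ differences between consecutive elements of $S\cup\{0,n+1\}$. A given difference takes a given value for at most $\binom{n-1}{r-2}$ sets $S$. So a uniformly random $S$ satisfies $\Pr(g(S)\le x)\le r^2x/n$, and integration gives
$$\sum_S\ln\frac n{g(S)}\le(1+2\ln r)\binom n{r-1}.\tag{1}$$

The extremal functions are nondecreasing in $n$. In Sections 5 and 6 we may therefore assume that $n$ is a multiple of a fixed integer.

## 3. Upper bounds

### 3.1 Dyadic cuts and deletion

Let $h=\lceil\log_2n\rceil$, and choose $\tau\in\{0,\dots,2^h-1\}$ uniformly at random. The *cut* of a gap $(a,b]$ is the unique integer $y\in(a,b]$ for which $y+\tau$ has the largest 2-adic valuation. The cut is nondecreasing in both $a$ and $b$. For a family $X$ of $r$-sets, let $\nu_j(X)$ be the number of distinct cuts of gap $j$ among its members.

**Lemma 4.** *Let $X$ lie in a line of direction $j$ or $j+1$. Then $\mathbb E\nu_j(X)\le1+h/2$. If $0<D\le D'$ and $D\le g_j(e)\le D'$ for all $e\in X$, then also $\mathbb E\nu_j(X)\le2+\ln(D'/D)$.*

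*Proof.* One end of gap $j$ is fixed on the line. The *depth* of an integer in the gap is its rank counted from that end.

Suppose $y$ is a cut of depth $d$ and $y+\tau$ has valuation $v$. Both numbers $y+\tau\pm2^v$ are divisible by $2^{v+1}$, so $y\pm2^v$ lie outside the gap. Hence $2^v\ge d$. The probability that the integer of depth $d$ is the cut for some member of $X$ is therefore at most $2^{-\lceil\log_2d\rceil}\le1/d$. The first bound follows from
$$\sum_{d=1}^{2^h}2^{-\lceil\log_2d\rceil}=1+h/2.$$

For the second bound, two cuts of depth at most $D$ each lie in both of the corresponding gaps, so they are equal. The expected number of other cuts is at most $\sum_{D<d\le D'}1/d\le1+\ln(D'/D)$. ∎

Fix an integer $s$, called the *start*, and define $c(t)\in[r]$ by $c(t)\equiv s+t-1\pmod r$. Whenever $1\le t\le k-r$ and $c(t)=j+1$ with $j\in[r-1]$, call both pairs $(t,j)$ and $(t+r-1,j)$ *critical*. Note that $c(t+r-1)=j$.

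**Lemma 5.** *Suppose that $H$ has no cyclic $P_k^r$, or that $s=1$ and $H$ has no ordered $P_k^r$. Then*
$$|H|\le\sum_{t=1}^{k-1}\#\{S:H\cap L(S,c(t))\ne\emptyset\}+\sum_{(t,j)\text{ critical}}\ \sum_S\mathbb E\,\nu_j\big(H\cap L(S,c(t))\big).\tag{2}$$

*Proof.* Fix $\tau$. Call two edges *$t$-equivalent* if they lie on the same line of direction $c(t)$ and have the same cut in every gap $j$ for which $(t,j)$ is critical. Cuts are monotone along a line $L$. So $H\cap L$ has at most $1+\sum_j\nu_j(H\cap L)$ classes, where the sum is over these $j$.

Let $H_0=H$. Obtain $H_t$ from $H_{t-1}$ by deleting the leftmost remaining member of each $t$-equivalence class. It suffices to show that $H_{k-1}$ is empty, and then to average over $\tau$.

Suppose $e_{k-1}\in H_{k-1}$. Working backwards, choose $e_{t-1}\in H_{t-1}$ that is $t$-equivalent to $e_t$ and lies to its left. Number the tokens from the left, so that token $c(t)$ moves right at time $t$. We claim that, for each $j\in[r-1]$, the final position of token $j$ is less than the initial position of token $j+1$.

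This is clear if at some moment token $j$ has finished moving and token $j+1$ has not started. Otherwise, token $j+1$ first moves at a time $t_0$, and token $j$ last moves at a time $t_1>t_0$. For every move of either token at a time $t\in[t_0,t_1]$, the pair $(t,j)$ is critical. So gap $j$ has the same cut $y$ in $e_{t_0-1}$ and in $e_{t_1}$. The final position of token $j$ is less than $y$, and the initial position of token $j+1$ is at least $y$.

This proves the claim. The edges $e_0,\dots,e_{k-1}$ thus form a cyclic $P_k^r$, which is an ordered one if $s=1$. This is a contradiction. ∎

### 3.2 The upper bound in Theorem 1

In the ordered setting take $s=1$. Gap $j$ occurs in exactly $2m_j$ critical pairs. By Lemma 4, each contributes at most $(1+h/2)\binom n{r-1}$ to (2). The first sum in (2) is $O(n^{r-1})$, and the bound follows.

In the cyclic setting, partition $H$ into $H^{(1)},\dots,H^{(r-1)}$. An edge $e$ belongs to $H^{(i)}$ if $i$ is the least index in $[r-1]$ minimizing $g_i(e)$. Apply Lemma 5 to $H^{(i)}$ with start $s=i+2$. Then $c(t)=i+1$ exactly when $r\mid t$. So gap $i$ occurs in $2(\lfloor k/r\rfloor-1)=2m_i$ critical pairs, and these contribute at most $m_i(h+2)\binom n{r-1}$.

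Now let $(t,j)$ be critical with $j\ne i$, and let $e\in H^{(i)}\cap L(S,c(t))$. Either $g_i(e)$ or $g_i(e)+g_j(e)$ is a difference between consecutive elements of $S$. Since $g_j(e)\ge g_i(e)$, we get $g_j(e)\ge g(S)/2$. By Lemma 4 and (1), this pair contributes at most
$$\sum_S\big(2+\ln(2n/g(S))\big)=O(n^{r-1}).$$
Summing over $i$ completes the proof. ∎

### 3.3 The upper bound in Theorem 3 for $r<k<2r$

Put $J=k-r$, and use the same partition and starts. For $H^{(i)}$, each token moves at most twice. There are at most $2J$ critical pairs, and none involves gap $i$. We sum (2) over $i$.

A line $L(S,c)$ can meet $H^{(i)}$ for at most three values of $i$. These are $c-1$, $c$, and the least index minimizing $g_i$ among the gaps that are fixed on the line. The first sums in (2) therefore total at most $6r\binom n{r-1}$.

Consider the terms of the second sums with $i\in\{c-1,c\}$, where $c=c(t)$. The critical gap $j$ is then the other index in $\{c-1,c\}$. The number $D=g_{c-1}+g_c$ is constant on the line, and $D/2\le g_j\le D$ on $H^{(i)}$. By Lemma 4 each such term is at most $3$. These terms total at most $12r\binom n{r-1}$.

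In every other nonzero term, gap $i$ is the smallest or second smallest gap between consecutive elements of $S$, with ties broken by position. Its index in $e$ is its index in $S$ or one more. So for each $S$ there are at most four such $i$, and at most $8J$ such terms. Each is at most $2+\ln(2n/g(S))$. By (1),
$$c^+(k,r)\lesssim r+J\ln r .$$

### 3.4 The upper bounds in Theorem 3 for $k\le r$

There are no critical pairs, so (2) gives $c^+(k,r)\le k-1$. This suffices for $k=r$ and for part 2 of the theorem.

Let $k<r$, $R=\lfloor(r-1)/k\rfloor$ and $q=Rk$. Then $q\ge\max\{k,r-k\}\ge\max\{2,r/2\}$. For an $r$-set $e$ put
$$D(e)=\max_{1\le p\le R}\big(a_{pk+1}-a_{(p-1)k+1}\big).$$
Take the first maximizing $p$. Let the $k-1$ elements strictly between $a_{(p-1)k+1}$ and $a_{pk+1}$ vary in that interval, keeping all other elements fixed. This changes neither $p$ nor $D$, so it partitions the $r$-sets into classes.

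A class has $\binom\ell{k-1}$ members, where $\ell=D-1$. It meets $\binom{\ell-1}{k-2}$ lines in each of its $k-1$ varying directions. By Lemma 5, a $P_k^r$-free $H$ contains at most a fraction $(k-1)^2/\ell$ of the class. Hence
$$|H|\le(k-1)^2\sum_{e\in\binom{[n]}r}\frac1{D(e)-1}.$$

Let $\Delta$ be the analogue of $D$ for $r$ independent uniform points in $[0,1]$. Letting $n\to\infty$ gives
$$c^+(k,r)\le\frac{(k-1)^2}r\,\mathbb E\frac1\Delta .$$
Here we use dominated convergence. Since $D+1\le3(D-1)$, the step functions involved are bounded by $3/\Delta$, which is integrable by the next estimates.

The spacings of the points are distributed as $\xi_i/\Sigma$, where $\xi_0,\dots,\xi_r$ are independent exponentials of mean one and $\Sigma$ is their sum. The spacings are independent of $\Sigma$, and $\mathbb E(1/\Sigma)=1/r$. Put $M_q=\max(\xi_1,\dots,\xi_q)$. Since $\Delta\ge M_q/\Sigma$, we get $\mathbb E(1/\Delta)\le r\,\mathbb E(1/M_q)$.

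We have $\mathbb E(1/M_2)\le\mathbb E\frac2{\xi_1+\xi_2}=2$. Using the independence of the other $q-2$ variables, for every $T>0$,
$$\mathbb E(1/M_q)\le 1/T+2\big(1-\exp(-T)\big)^{q-2}.$$
Take $T=(1-\varepsilon)\ln q$, with $\varepsilon>0$ arbitrary. This gives
$$c^+(k,r)\le(1+o(1))\frac{(k-1)^2}{\ln r}\qquad(r\to\infty),$$
uniformly for $2\le k<r$. Together with $c^+(k,r)\le k-1$, this proves the remaining upper bounds in Theorem 3. ∎

## 4. The lower bound in Theorem 1

The construction is designed to violate the following property of the shortest move.

**Lemma 6.** *Suppose a shortest move in a copy of $P_k^r$ has length $d$ and occurs at time $t$. Take neighbouring tokens $i,i+1$, where $i<r$ in the ordered setting. Let $G$ be the larger of the forward distances from token $i$ to token $i+1$ in $e_{t-1}$ and $e_t$. Then $G>(m_i+1)d$ in the ordered setting, and $G>\lfloor k/r\rfloor d$ in the cyclic setting.*

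*Proof.* The number $G$ is the length of the interval from token $i$ in $e_{t-1}$ to token $i+1$ in $e_t$. This interval contains the moves of token $i$ at times $u\ge t$, and the moves of token $i+1$ at times $u+1\le t$. These moves do not overlap, and they leave at least one unit uncovered. Their number is the number of $u\in\{0,\dots,k-1\}$ with $u\equiv i\pmod r$. This is $m_i+1$ in the ordered setting, and it is always at least $\lfloor k/r\rfloor$. ∎

**Lemma 7.** *For every integer $m\ge1$ and every $\varepsilon>0$, there are sets $T_0,T_1,\dots$ of positive integers with the following properties.*

- (a) *If $\ell<\ell'$ belong to $T_z$, then $\ell'-\ell\ge\ell'/(m+1)$.*
- (b) *If $\ell\in T_z\cap T_{z'}$ and $z\ne z'$, then $|z-z'|\ge\ell/(m+1)$.*
- (c) *$|T_z\cap[1,x]|\ge(\lambda(m)-\varepsilon)\log_2x-O(1)$, uniformly in $z$.*

*For $m=1$ one may take $\varepsilon=0$.*

*Proof.* For $m=1$ we reverse binary digits, as in the van der Corput sequence. Write $z=\sum_pz_p2^p$ in binary. Let $T_z=\{\ell_0,\ell_1,\dots\}$, where $\ell_0=1$ and $\ell_{p+1}=2\ell_p+z_p$. Then $2^p\le\ell_p<2^{p+1}$, and $\ell_p$ determines $z$ modulo $2^p$. All three properties follow.

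For general $m$, take a large integer $M$. Put $\rho=(1+1/m)^{1/(M-1)}$ and $I_p=\mathbb Z\cap[\rho^p,\rho^{p+1})$. As $M\to\infty$,
$$M(1-1/\rho)\to\ln(1+1/m)>\frac1{m+1}.$$
So for each large $M$ there is a $p_0$ such that $M|I_p|\ge\rho^{p+1}/(m+1)$ for all $p\ge p_0$.

For every $p\ge p_0$ with $p\equiv z\pmod M$, put into $T_z$ the unique $\ell\in I_p$ with $\ell\equiv\lfloor z/M\rfloor\pmod{|I_p|}$. Consecutive elements of $T_z$ have ratio greater than $\rho^{M-1}=1+1/m$, which gives (a). An element of $T_z\cap I_p$ determines $z$ modulo $M|I_p|$, which gives (b). Finally, $|T_z\cap[1,x]|\ge(1-1/M)\lambda(m)\log_2x-O(1)$, which gives (c). ∎

**The construction.** For each $i\in[r-1]$ with $m_i\ge1$, take sets $T^{(i)}_z$ from Lemma 7 with $m=m_i$. Say that $e=\{a_1<\dots<a_r\}$ has *type $i$* if

- $g_j(e)\ge2g_i(e)$ for all $j\in\{0,\dots,r-1\}\setminus\{i\}$, and
- $g_i(e)\in T^{(i)}_z$, where $z=\sum_{j\notin\{i,i+1\}}a_j$.

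An $r$-set has at most one type. Let $H$ consist of the $r$-sets that have a type.

**Its size.** Let $S=\{s_1<\dots<s_{r-1}\}$ and $z=\sum_{j\ne i}s_j$. For each $\ell\in T_z^{(i)}$ with $\ell\le g(S)/3$, the set $S\cup\{s_i+\ell\}$ has type $i$. Different triples $(S,i,\ell)$ give different edges. By (c) and (1),
$$|H|\ge\sum_{i:\,m_i\ge1}(\lambda(m_i)-\varepsilon)\binom n{r-1}\log_2n-O(n^{r-1}).$$
If every $m_i\le1$, this holds with $\varepsilon=0$.

**It contains no $P_k^r$.** Suppose it does. Let a shortest move have length $d$ and lead from an edge $e$ of type $i$ to an edge $e'$ of type $i'$.

Suppose first that we are in the cyclic setting and the move passes from $n$ to $1$. Then $d\ge g_0(e')\ge2g_{i'}(e')$. For the two tokens bounding gap $i'$ of $e'$, we get $G\le g_{i'}(e')+d<2d$. This contradicts Lemma 6.

So the move preserves the left-to-right order of the tokens. If $i\ne i'$, then
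$$\frac{g_{i'}(e)}{g_{i'}(e')}\cdot\frac{g_i(e')}{g_i(e)}\ge4 .$$
Hence one of the gaps $i,i'$ changes in length by a factor of at least $2$. It changes by exactly $d$, so it has $G\le2d$. As $m_i,m_{i'}\ge1$, this contradicts Lemma 6.

Finally let $i=i'$, and consider gap $i$. If the moving token bounds this gap, then $z$ is unchanged, and (a) gives $d\ge G/(m_i+1)$. Otherwise $g_i$ is unchanged and $z$ increases by $d$, so (b) gives the same inequality. Both cases contradict Lemma 6. This proves Theorem 1. ∎

## 5. The lower bounds in Theorem 3 for $k\le r$

We use Kahn's fractional form of the Frankl–Rödl–Pippenger theorem.

**Theorem (Kahn [6]).** *For every $K$ and $\varepsilon>0$ there is a $\delta>0$ with the following property. Give nonnegative weights to the edges of a hypergraph whose edges have size at most $K$. Suppose the total weight at each vertex is at most $1$, and at each pair of vertices is at most $\delta$. Then there is a matching whose size is at least $1-\varepsilon$ times the sum of all weights.*

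Let $\xi_i$, $i\in\mathbb Z_r$, be independent exponentials of mean one, with sum $\Sigma$. A *window* is a set of $k-1$ cyclically consecutive indices. Put
$$Y=\frac\Sigma r\,\min_{W\text{ a window}}\ \sum_{i\in W}\frac1{\xi_{i-1}+\xi_i}.$$

**Lemma 8.** *For $2\le k\le r$ and $y>0$, we have $c^-(k,r)\ge y\Pr(Y>y)$.*

*Proof.* Fix a large integer $B$ and put $\sigma=yr/B$. Divide the circle into $B$ consecutive blocks of $N=n/B$ vertices.

Let $A$ be a set of $r$ blocks $A_1,\dots,A_r$ in cyclic order. Let $N_i$ be the clockwise distance from $A_{i-1}$ through $A_i$ to $A_{i+1}$, measured in blocks. Call $A$ *good* if $\sum_{i\in W}1/N_i\ge\sigma$ for every window $W$. Let $\gamma_B$ be the number of good sets. The spacings of $r$ uniform points on a circle of length one are distributed as $\xi_i/\Sigma$, so
$$\liminf_{B\to\infty}\gamma_B\Big/\binom Br\ge\Pr(Y>y).\tag{3}$$

*Step 1: boxes.* For good $A$, a *box of type $A$* is a product $X_1\times\dots\times X_r$ with $X_i\subset A_i$ and $|X_i|=N_i$. Its members are $r$-sets. Identify $X_i$, in order, with $\{0,\dots,N_i-1\}$, and define
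$$\varphi(x)=\Big(\theta+\sum_ix_i/N_i\Big)\bmod(1+\sigma)\ \in[0,1+\sigma).$$
*Select* the members with $\varphi(x)<\sigma$. For some real $\theta$, at least a fraction $\sigma/(1+\sigma)$ of the box is selected.

A forward move in coordinate $i$ from a selected member adds a number in $[1/N_i,1)$ to $\varphi$, and no reduction modulo $1+\sigma$ occurs. A copy of $P_k^r$ among the selected members would therefore increase $\varphi$ by at least $\sigma$, which is impossible.

*Step 2: packing the boxes.* A *slot* is an $(r-1)$-set $S$ together with one of the $r-1$ arcs into which it divides the circle. A box *occupies* a slot if it has a member $S\cup\{x\}$ with $x$ in that arc. Consecutive edges of a crossing path share a slot. So if we choose boxes that occupy disjoint sets of slots, the union of their selected members is $P_k^r$-free.

Let $U$ be a common multiple of the products $\prod_iN_i$ over all good $A$. A *bundle of type $A$* is a set of $U/\prod_iN_i$ vertex-disjoint boxes of type $A$. Its boxes have $U$ members in total. For each $i$, they occupy $U/N_i$ slots whose set $S$ misses $A_i$.

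Form an auxiliary hypergraph whose vertices are the slots and whose edges are the sets of slots occupied by bundles. Its edge sizes are bounded independently of $N$. For each good $A$, spread total weight $N^{r-1}/U$ uniformly over the bundles of type $A$.

By symmetry under permutations within blocks, type $A$ puts weight $1/N_i$ on each of the $N^{r-1}$ slots that it can occupy with $S$ missing $A_i$. For a given slot, the value of $N_i$ is determined by the ends of its arc, and there are at most $N_i-1$ choices for the missing block. So each slot has weight at most $1$.

Two distinct slots of one bundle have different sets $S$, so together they contain at least $r$ vertices. A random bundle of a given type contains $r$ prescribed vertices with probability $O(N^{-r})$. So each pair of slots has weight $O(1/N)$.

As $N\to\infty$, Kahn's theorem gives at least $(1-o(1))\gamma_BN^{r-1}/U$ bundles with disjoint sets of slots. They contain at least $(1-o(1))\gamma_BN^{r-1}\sigma/(1+\sigma)$ selected members. Therefore
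$$c^-(k,r)\ge\frac{\gamma_B\,r!}{B^r}\cdot\frac y{1+\sigma}.$$
Now let $B\to\infty$ and use (3). ∎

We apply the lemma three times.

**All $k\le r$.** Put $T=2k+2\ln(4r)$. A sum of $k$ independent exponentials exceeds $T$ with probability at most $2^k\exp(-T/2)\le1/(4r)$. Cantelli's inequality gives $\Pr(\Sigma>r/2)\ge1/3$. So with probability at least $1/12$, we have $\Sigma>r/2$ and every sum of $k$ cyclically consecutive $\xi_i$ is at most $T$. In that event, Cauchy–Schwarz gives $Y>(k-1)^2/(4T)$. Hence $c^-(k,r)\gtrsim k^2/(k+\ln r)$.

**The case $k=2$.** We have $\Pr(\xi_1+\xi_2>T)=(1+T)\exp(-T)$, and $\Sigma/r\to1$ in probability. By a union bound, $Y>(1-\varepsilon)/\ln r$ with probability tending to $1$, for each $\varepsilon>0$. This proves part 1.

**The case $k/\ln r\to\infty$.** Since $\mathbb E\frac1{\xi_1+\xi_2}=1$, we can truncate this variable at a constant so that its mean is at least $1-\varepsilon$. Within a window, the terms in odd positions are independent, and so are the terms in even positions. By Hoeffding's inequality, the sum over a given window is below $(1-2\varepsilon)(k-1)$ with probability $\exp(-\Omega_\varepsilon(k))=o(1/r)$. So $Y>(1-3\varepsilon)k$ with probability tending to $1$. This proves part 2. ∎

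## 6. The lower bound in Theorem 3 for $r<k<2r$

Put $J=k-r$. We already have $c^-(k,r)\ge c^-(r,r)\gtrsim r$. So it suffices to prove $c^-(k,r)\gtrsim J\ln r$ when $r$ is large and $J\ge\sqrt r$. Put
$$Q=\lceil r^{1/4}\rceil,\qquad w=\lfloor J/5\rfloor,\qquad p=\frac{\log_3Q}{8Q},\qquad M=\lfloor pw/2\rfloor .$$
Then $pw\gtrsim r^{1/4}$ and $QM\gtrsim J\ln r$. Divide $[n]$ into $Qr$ consecutive blocks of $N$ vertices.

For $e=\{a_1<\dots<a_r\}$, the *candidate pairs* are the disjoint pairs $\{a_i,a_{i+1}\}$ with $i$ even and $2\le i\le r-2$. A candidate pair is *marked* if its block numbers differ by a power of $3$. Call $e$ *good* if every $w$ consecutive candidate pairs include at least $M$ marked pairs.

**Most $r$-sets are good.** As $N\to\infty$, the block numbers of a random $r$-set converge in distribution to $\lceil x_1\rceil,\dots,\lceil x_r\rceil$, where $x_1<\dots<x_r$ are uniform points in $[0,Qr]$. These are the points of a Poisson process of rate $1/Q$, conditioned on having exactly $r$ points in $[0,Qr]$. The conditioning event has probability $\gtrsim r^{-1/2}$.

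In the unconditioned process, fix $x_1,\dots,x_i$. Each value of $\lceil x_{i+1}\rceil-\lceil x_i\rceil$ in $[Q]$ then has probability at least $\exp(-2)/Q\ge1/(8Q)$. So each candidate pair is marked with probability at least $p$, given the earlier points. By Chernoff's bound, the process fails to be good with probability at most $r\exp(-pw/8)=o(r^{-1/2})$. For large $r$, and then large $N$, at least two thirds of all $r$-sets are therefore good.

**The construction.** Number the marked pairs of $e$ from left to right. For $u\in\mathbb Z_M$, let $K_u(e)$ be the union of the marked pairs whose number is $u$ modulo $M$. If $e$ is good, these $M$ sets are nonempty and disjoint.

Choose $\theta\in\mathbb Z_N$ uniformly. Let $H$ consist of the good sets $e$ such that

- the $2^r$ subset sums of $e$ are distinct modulo $N$, and
- some $K_u(e)$ has sum $\theta$ modulo $N$.

Write $K(e)$ for this set $K_u(e)$. It is the only subset of $e$ with sum $\theta$ modulo $N$.

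The first condition fails for a fraction $O_r(1/N)$ of all $r$-sets. So for some $\theta$,
$$|H|\ge\frac12\binom nr\frac MN=\Big(\frac{QM}2-o(1)\Big)\binom n{r-1}.$$

**It contains no $P_k^r$.** Consider a move $x\to x'$ between edges $e,e'\in H$. If $x\notin K(e)$ or $x'\notin K(e')$, then uniqueness gives $K(e)=K(e')$.

Otherwise $x\in K(e)$ and $x'\in K(e')$. Then $x$ is neither the first nor the last element of $e$, so the move preserves the left-to-right order. The candidate pair containing the moving token is marked in both edges, and the other candidate pairs are unchanged. Hence $K(e')=(K(e)\setminus\{x\})\cup\{x'\}$. It follows that $x'\equiv x\pmod N$, so $x'$ lies in a later block than $x$.

Along a crossing path, the set $K(e_t)$ is therefore always formed by the same pairs of tokens, and every move of one of these tokens goes to a later block.

Suppose $H$ contains $P_k^r$. For $t=1,\dots,J$, token $t$ moves at time $t$, and the preceding token moves at time $t+r-1\le k-1$. These are $J$ cyclically consecutive pairs of neighbouring tokens. They include at least $\lfloor (J-3)/4\rfloor\ge w$ consecutive candidate pairs of $e_0$. As $e_0$ is good, one of them is a pair of $K(e_0)$.

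For this pair, the right token moves from block $\beta$ to block $\beta'$, and then the left token moves from block $\alpha$ to block $\alpha'$. Since the path is crossing, $\alpha<\alpha'\le\beta<\beta'$. The numbers $\beta-\alpha$, $\beta'-\alpha'$ and $\beta'-\alpha$ are powers of $3$, so each of the first two is at most a third of the last. This forces $\beta<\alpha'$, a contradiction. The proof of Theorem 3 is complete. ∎

## 7. Beyond the range of Corollary 2

For graphs, the first case not covered by Corollary 2 is $k=6$. There the lower coefficient in Theorem 1 is $\lambda(2)=1.709\ldots$, and it can be improved.

**Proposition 9.** *For large $n$, $\mathrm{ex}_\to(n,P_6^2)\ge1.713\,n\log_2n$.*

*Proof.* Let $\rho=1.26$ and $\beta=1.5001$. Call an integer $a$ *low* at level $p$ if $p\equiv a\pmod7$, and *high* if $p\equiv a+3\pmod 7$. At every sufficiently large level $p$, join each low or high vertex to two vertices on its right:

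- one of the same status, at distance $\rho^p+O(1)$;
- one of the opposite status, at distance $\beta\rho^p+O(1)$.

Choose the distances to depend only on $p$ and the status. On $[n]$ this graph has $(C-o(1))n\log_2n$ edges, where $C=4/(7\log_2\rho)>1.713$.

Up to $O(1)$, the lengths of the edges on either side of a vertex are distinct terms of a sequence
$$\dots,\ x,\ \beta x,\ \rho^3x,\ \beta\rho^3x,\ \rho^7x,\ \beta\rho^7x,\ \dots$$
determined by that vertex. The consecutive differences in this sequence are increasing.

At an end of an edge, call the difference to the preceding term its *drop*, and the difference to the next term its *rise*. Every edge has the same drop at both ends. The sum of its two rises, divided by its term in the sequence, is $2(\beta-1)$ or $(\rho^3+\rho^4)/\beta-2$. Both numbers exceed $1$.

A copy of $P_6^2$ contains vertices $a_0<a_1<a_2<b_0<b_1<b_2$ and edges $a_0b_0,\ a_0b_1,\ a_1b_1,\ a_1b_2,\ a_2b_2$. Up to $O(1)$, the difference $a_2-a_1$ is at least the drop of $a_1b_2$, which is at least the rise of $a_1b_1$ at $a_1$. Likewise, $b_1-b_0$ is at least the rise of $a_1b_1$ at $b_1$. Since all levels used are large,
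$$(a_2-a_1)+(b_1-b_0)>b_1-a_1 .$$
This contradicts $a_2<b_0$. ∎
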